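\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{num}[theorem]{}
\newcommand{\sig}{\operatorname{Sgn}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathbf L}
\newcommand{\half}{[\tfrac12]}

\begin{document}

\title{C*-Algebraic Higher Signatures Beyond Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Higson, Schick and Xie proved that, under natural hypotheses, twice the signature class of a submanifold of codimension two is a homotopy invariant of the ambient manifold. We show that no such theorem holds in any higher codimension, and we measure the failure. In codimension at least four, every normal map of odd order onto a manifold with highly connected universal cover is cut out by an ambient homotopy equivalence. In codimension three, for null-homologous submanifolds of dimension $d$ and groups with injective assembly map, the factor $2$ is replaced by $\lcm(1,\dots,\lfloor (d-3)/2\rfloor)$ times a power of $2$. The odd part of this number is optimal.
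\end{abstract}

\section{Introduction}

Let $M$ be a smooth, closed, connected, oriented manifold of dimension $d+k$, and let $X\subseteq M$ be a closed, connected, oriented submanifold of dimension $d$. Write $\pi=\pi_1(X)$ and $\Gamma=\pi_1(M)$. An orientation-preserving homotopy equivalence $h\colon N\to M$ that is transverse to $X$ restricts to a map
\[
Y=h^{-1}[X]\longrightarrow X
\]
of degree one, which need not be a homotopy equivalence. There is thus no immediate reason for the signature classes of $X$ and $Y$ to agree. Their difference
\[
\delta(h,X)=\sig_\pi(\widetilde Y/Y)-\sig_\pi(\widetilde X/X)\in K_d(C^*_r(\pi))
\]
is the subject of this paper.

\begin{definition}
Let $k\ge2$. The pair $(M,X)$ is \emph{admissible} if
\begin{enumerate}[\rm(i)]
\item $\pi\to\Gamma$ is injective;
\item $\pi_j(M)=0$ for $2\le j<k$, and $\pi_k(X)\to\pi_k(M)$ is surjective; and
\item the normal bundle of $X$ is trivial.
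\end{enumerate}
\end{definition}

For admissible pairs with $k=2$, Higson, Schick and Xie \cite{HSX} proved that $2\delta(h,X)=0$. Their theorem is the counterpart of a result of Hanke, Pape and Schick on positive scalar curvature \cite{HPS}. It has since been explained by transfer maps in $C^*$-algebra $K$-theory \cite{KS,Kub} and in $L$-theory \cite{Luo}. For general $k$, admissibility is the condition under which Engel \cite{Eng} and Nitsche, Schick and Zeidler \cite{NSZ} construct a transfer in group homology. It follows from their work that $\delta(h,X)$ is a torsion element whenever the Novikov conjecture holds for $\Gamma$. The question is therefore an integral one. Does $2\delta(h,X)$, or some fixed multiple of it, still vanish when $k>2$?

We begin with $k\ge4$, where the answer is as negative as it could be. A degree-one normal map $f$ with target $X$ has a class $[f]\in H_d(B\pi;\LL)$, where $\LL$ is the periodic quadratic $L$-theory spectrum of $\Z$. The surgery obstruction of $f$ is the image of $[f]$ under assembly.

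\begin{theorem}\label{thm-four}
\begin{enumerate}[\rm(a)]
\item Let $r\ge k\ge4$. Let $X$ be a smooth, closed, connected, oriented manifold whose universal cover is $r$-connected and whose dimension satisfies $d+k\ge 2r+2$. Let $f$ be a degree-one normal map onto $X$ such that $[f]$ has odd order. Then there are an admissible pair $(M,X)$ of codimension $k$ and a homotopy equivalence $h\colon N\to M$ such that $h^{-1}[X]\to X$ is normally bordant to $f$. The universal cover of $M$ is $r$-connected, and $\Gamma=\Gamma_0\times\pi$, where $\Gamma_0$ is a torsion-free subgroup of finite index in a right-angled Coxeter group.
\item Conversely, let $(M,X)$ be admissible, of any codimension, and suppose that the assembly map $H_*(B\Gamma;\LL)\to L_*(\Z\Gamma)$ is injective. Then for every $h$ the class of $h^{-1}[X]\to X$ has odd order.
\end{enumerate}
\end{theorem}

If $\pi$ is torsion-free and satisfies the Farrell--Jones conjecture with coefficients, then so does $\Gamma_0\times\pi$ \cite{BL}. So within this class of groups, and for $X$ as in (a), the theorem says exactly which normal maps are cut out by homotopy equivalences.

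\begin{corollary}\label{cor-four}
Let $r\ge k\ge4$. There is a dimension $d$ with the following property. For every odd $m\geq 1$ there are an admissible pair of codimension $k$, with $\dim X=d$ and with $\widetilde X$ and $\widetilde M$ both $r$-connected, and a homotopy equivalence $h$, such that the signature class of $X$ is zero and that of $Y$ has order $m$.
\end{corollary}

Codimension three is intermediate. Let $\widehat M$ be the covering of $M$ that belongs to $\pi\subseteq\Gamma$, and lift $X$ to it. We say that $X$ is \emph{null-homologous} if its Poincar\'e dual in $H^3(\widehat M;\Z)$ is zero. Put
\[
c_d=\lcm\bigl(1,2,\dots,\lfloor (d-3)/2\rfloor\bigr),
\]
with $c_d=1$ when $d\le4$.

\begin{theorem}\label{thm-three}
Let $(M,X)$ be admissible of codimension three. Assume that the assembly map $K_*(B\Gamma)\to K_*(C^*_{\max}(\Gamma))$ is injective after inverting $2$.
\begin{enumerate}[\rm(a)]
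\item If $X$ is null-homologous, then $c_d\,\delta(h,X)$ is annihilated by a power of $2$.
\item If $\pi_2(X)=0$, then $\delta(h,X)$ is annihilated by a power of $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-sharp}
\begin{enumerate}[\rm(a)]
\item For every $d$ and every odd $m$ with $3\le m\le (d-3)/2$ there are an admissible pair of codimension three, with $X$ null-homologous of dimension $d$, and a homotopy equivalence $h$ such that $\delta(h,X)$ has order $m$. The group $\pi=\Gamma$ is torsion-free and nilpotent.
\item If $X$ is not required to be null-homologous, then every odd order occurs already for $d=9$, with $\pi=\Gamma$ torsion-free and a-T-menable.
\end{enumerate}
In all these examples $\widetilde M$ is $3$-connected.
\end{theorem}

So the odd part of $c_d$ is the best possible constant in every dimension, and the hypothesis in Theorem~\ref{thm-three}(a) cannot be omitted.

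Some comments on the scope of these results are in order. The counterexamples are unconditional. The groups in Corollary~\ref{cor-four} and Theorem~\ref{thm-sharp} are a-T-menable, so they satisfy the Baum--Connes conjecture \cite{HK}. The invariance statements, on the other hand, assume that an assembly map is injective. We have not been able to remove this assumption, and nothing here settles the Novikov conjecture or its maximal strong form. The assumption of Theorem~\ref{thm-three} holds for all torsion-free groups that embed coarsely into Hilbert space \cite{STY}. We state it for the maximal algebra because the reduced assembly map is not injective in general \cite{OAI}.

The closest earlier work is \cite{NSZ}. Its authors construct a transfer in $K$-homology when $k=3$ and $\pi_2(X)=0$, and Theorem~\ref{thm-three}(b) follows from their result. They also ask how far such transfers can be extended. The examples for Theorems~\ref{thm-four} and~\ref{thm-sharp}(b) rest on the fact that $K(\Z,n)$ is acyclic for $K$-theory with finite coefficients when $n\ge3$. The idea of using this to produce homotopy equivalences is taken from Dranishnikov, Ferry and Weinberger \cite{DFW}.

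The paper is organized as follows. Section~\ref{sec-properties} collects the facts about signatures and surgery that we need. The two invariance statements are proved in Section~\ref{sec-invariance}. Section~\ref{sec-construction} gives a procedure for building admissible pairs, which is applied in codimension at least four in Section~\ref{sec-four} and in codimension three in Section~\ref{sec-three}.

\section{Properties of Signature Classes and Normal Maps}\label{sec-properties}

Manifolds are smooth and oriented, and $\Omega_*$ denotes oriented bordism. For a closed manifold $V$ with a map to $B\pi$ we abbreviate the signature class to $\sig_\pi(V)$.

\begin{num}\label{num-signature}
The signature class is a bordism invariant, and it is functorial for injective homomorphisms. The class $\sig_\Z(S^1)$ generates $K_1(C^*_r(\Z))$. The signature class of a product is the product of the signature classes, multiplied by $2$ if both factors have odd dimension. All this can be found in \cite[Sections 2 and 4]{HSX}. The corresponding class in $K_*(C^*_{\max}(\pi))$ is, like the reduced one, an oriented homotopy invariant \cite{HS}.
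\end{num}

\begin{num}\label{num-s}
Let $D_V$ be the signature operator of a closed $n$-manifold $V$. The formula
\[
s[V,\varphi]=2^{-\lfloor n/2\rfloor}\varphi_*[D_V]
\]
defines a natural transformation of homology theories $s\colon\Omega_*(\,\cdot\,)\to K_*(\,\cdot\,)\half$; see \cite{RW}. For $\varphi\colon V\to B\pi$, assembly sends $\varphi_*[D_V]$ to $\sig_\pi(V)$.
\end{num}

\begin{num}\label{num-normal}
A map $V\to B\pi\times G/O$ with second component $\xi$ determines a normal bordism class of degree-one normal maps $V_\xi\to V$. Both the surgery obstruction $\sigma(V,\xi)\in L_n(\Z\pi)$ and the difference
\[
\delta(V,\xi)=\sig_\pi(V_\xi)-\sig_\pi(V)
\]
define homomorphisms on $\Omega_n(B\pi\times G/O)$, and both vanish if $\xi$ is constant. If $V$ is connected, $\pi_1(V)=\pi$, $n\ge5$ and $\sigma(V,\xi)=0$, then $V_\xi\to V$ can be chosen to be a homotopy equivalence. Its transverse restriction over a submanifold $X$ has normal invariant $\xi|_X$. See \cite{Wall}, in particular Section 13B.
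\end{num}

\begin{num}\label{num-L}
Let $\LL^s$ be the periodic symmetric $L$-theory spectrum of $\Z$. It is a ring spectrum that receives a ring map from $MSO$, and $\LL$ is a module over it. Capping the normal invariant with the $\LL^s$-fundamental class of $V$ gives an element of $H_n(V;\LL)$. Its image
\[
[V,\xi]\in H_n(B\pi;\LL)
\]
assembles to $\sigma(V,\xi)$ and defines a homomorphism on $\Omega_n(B\pi\times G/O)$. This is the class denoted $[f]$ in the introduction. If $T$ is a closed $k$-manifold over $B\Gamma_0$, with class $[T]\in H_k(B\Gamma_0;\LL^s)$, then
\begin{equation}\label{eq-product}
[T\times V,\xi]=[T]\times[V,\xi].
\end{equation}
When $T$ is framed, $[T]$ is the Hurewicz image of the stable homotopy class of $T$. See \cite{Ran}. Finally, $\LL^s\half\simeq KO\half$, while the localization of $\LL$ at $2$ is a sum of Eilenberg--MacLane spectra \cite{TW}.
\end{num}

\begin{lemma}\label{lem-divisible}
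Let $r>a\ge3$ and let $m$ be odd. There is a finite complex $P$, obtained from $S^a$ by attaching cells of dimension at least $r+1$, such that the class of $S^a$ is divisible by $m$ in $\widetilde H_a(P;\LL^s\half)$.
\end{lemma}

\begin{proof}
Attach cells to $S^a$ so as to kill the homotopy groups in degrees $r$ and higher. The resulting space $P_\infty$ is $2$-connected and has finitely many nonzero homotopy groups, each finitely generated. By the theorem of Anderson and Hodgkin \cite{AH}, each Eilenberg--MacLane space in its Postnikov tower is acyclic for complex $K$-theory modulo $m$. Hence so is $P_\infty$. Since $KO\half$ is a summand of $K\half$, multiplication by $m$ is bijective on $\widetilde H_*(P_\infty;\LL^s\half)$. The class of $S^a$ is therefore divisible by $m$ in $P_\infty$, and so in some finite subcomplex.
\end{proof}

\begin{num}\label{num-heisenberg}
For $q\ge1$ let $A_q$ be the circle bundle over the $2$-torus with Euler number $q$. It is aspherical, with fundamental group
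\[
H_q=\langle x,y,z\mid [x,y]=z^q,\ z\text{ central}\rangle .
\]
The fibre $z$ has order $q$ in $\Omega_1(A_q)=H_1(A_q)$. Since $A_q$ has dimension three, $H_1(A_q)$ injects into $K_1(A_q)$. Since $H_q$ is amenable, its assembly map is an isomorphism \cite{HK}. So the signature class $[z]\in K_1(C^*_r(H_q))$ of the fibre has order exactly $q$.

For $j\ge1$ fix a closed, almost parallelizable $4j$-manifold $E_j$ with nonzero signature $e_j$ \cite{KM}. We take $E_1$ to be the K3 surface, so that $e_1=\pm16$. The collapse $E_j\to S^{4j}$ is a normal map, with normal invariant $\xi_j\colon S^{4j}\to G/O$. By \ref{num-signature},
\begin{equation}\label{eq-milnor}
\delta(V\times S^{4j},\xi_j)=e_j\sig_\pi(V).
\end{equation}
\end{num}

\begin{lemma}\label{lem-seed}
Let $j\ge2$ and let $m$ be odd. There is an odd $q$, and a normal invariant $\xi$ on $X=A_q\times S^{4j-2}$, such that $q[X,\xi]=0$ and $\delta(X,\xi)$ has order $m$.
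\end{lemma}

\begin{proof}
Let $q$ be $m$ times the odd part of $|e_j|$. The circle $z\times\mathrm{pt}$ has codimension $4j$ in $X$ and trivial normal bundle. Let $\xi$ be the composition of the associated collapse $X\to S^{4j}$ with $\xi_j$. In the decomposition
\[
\Omega_{4j+1}(A_q\times S^{4j})=\Omega_{4j+1}(A_q)\oplus\Omega_1(A_q)
\]
the second component of the class of $X$ is $z$. The homomorphisms of \ref{num-normal} and \ref{num-L} vanish on the first summand. So $q[X,\xi]=0$, and \eqref{eq-milnor} gives $\delta(X,\xi)=\pm e_j[z]$, which has order $m$.
\end{proof}

\section{Proofs of the Invariance Theorems}\label{sec-invariance}

Let $(M,X)$ be admissible of codimension $k$, and put $n=d+k$. By (ii) we can build $B\Gamma$ from $M$ by attaching cells of dimension at least $k+1$. For a subcomplex $P\subseteq B\Gamma$ we write $\widehat P$ for its inverse image in the covering $B\pi\to B\Gamma$. If $P$ is finite, then $H^*(P;\Z[\Gamma/\pi])=H^*_c(\widehat P;\Z)$. The Thom class
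\[
U\in H^k(\widehat M,\widehat M\setminus X;\Z)
\]
therefore determines a class in $H^k(M;\Z[\Gamma/\pi])$. The next lemma is the basis of the transfer of \cite{Eng,NSZ}.

\begin{lemma}\label{lem-extend}
This class extends to a class $u\in H^k(B\Gamma;\Z[\Gamma/\pi])$.
\end{lemma}

\begin{proof}
It suffices to show that it vanishes on the attaching map of every $(k+1)$-cell. By (ii) such a map is freely homotopic to a sphere in $X$. By (iii) that sphere can be pushed off $X$ in $M$. Then none of its lifts to $\widehat M$ meets $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-four}(b)]
Let $a\in H_n(M;\LL)$ be the normal invariant of $h$. Its surgery obstruction is zero, so by hypothesis $a$ maps to zero in $H_n(B\Gamma;\LL)$. The collapse $M\to X_+\wedge S^k$ sends $a$ to the suspension of the normal invariant $a_X\in H_d(X;\LL)$ of $Y\to X$.

Localize at $2$. By \ref{num-L}, the classes $a$ and $a_X$ then split into components in ordinary homology with coefficients in $A=\Z_{(2)}$ or $A=\Z/2$. Each component of $a_X$ is the intersection with $X$ of the corresponding component of $a$. On classes that come from $M$, intersection with $X$ followed by $X\to B\pi$ agrees with the cap product
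\[
u\cap{}\colon H_i(B\Gamma;A)\longrightarrow H_{i-k}(B\Gamma;A[\Gamma/\pi])=H_{i-k}(B\pi;A).
\]
So $a_X$ maps to zero in $H_d(B\pi;\LL)_{(2)}$. This means that its image in $H_d(B\pi;\LL)$ has odd order.
\end{proof}

For the rest of this section $k=3$, the assembly hypothesis of Theorem~\ref{thm-three} is in force, and $2$ is inverted in all $K$-homology groups. Let $\varphi\colon X\to B\pi$ be the classifying map, and put
\[
b=s\bigl([Y,h]-[X,\mathrm{id}]\bigr)\in K_d(X).
\]
By \ref{num-s}, assembly sends $\varphi_*b$ to $2^{-\lfloor d/2\rfloor}\delta(h,X)$.

\begin{lemma}\label{lem-twisted}
If $X$ is null-homologous, then there is a complex line bundle $\kappa$ on $X$ such that
\[
q\cdot\varphi_*(\kappa^q\cap b)=0\quad\text{in $K_d(B\pi)$, for every integer $q$.}
\]
\end{lemma}

\begin{proof}
Let $a=s([N,h]-[M,\mathrm{id}])\in K_n(M)$. By homotopy invariance and the assembly hypothesis, $a$ maps to zero in $K_n(B\Gamma)$. So it maps to zero in some finite subcomplex $P$ that contains $M$.

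The inclusion $\Z[\Gamma/\pi]\subseteq\Z^{\Gamma/\pi}$ sends $u$ to a class $\bar u\in H^3(B\pi;\Z)$, whose restriction to $\widehat M$ is the Poincar\'e dual of $X$. That restriction map is injective, because $B\pi$ is obtained from $\widehat M$ by attaching cells of dimension at least four. Hence $\bar u=0$.

Choose a compact set $\Theta\subseteq\widehat P$ containing $X$, and a class in $H^3(\widehat P,\widehat P\setminus\Theta)$ that represents $u|_P$. After enlarging $\Theta$ we may assume that this class agrees with $U$ on $(\widehat M,\widehat M\setminus\Theta)$. Since $\bar u=0$, it is the coboundary of the Chern class of a line bundle $\lambda$ on $\widehat P\setminus\Theta$. Likewise $U$ is the coboundary of the Chern class of a line bundle $\lambda'$ on $\widehat M\setminus X$. On $\widehat M\setminus\Theta$ the two Chern classes have the same coboundary, so they differ by a class that is defined on all of $\widehat M$. We correct $\lambda'$ by this class, so that $\lambda'\cong\lambda$ on $\widehat M\setminus\Theta$. On the boundary $X\times S^2$ of a tubular neighborhood,
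\[
\lambda'\cong\kappa\boxtimes H,
\]
where $\kappa$ is a line bundle on $X$ and $H$ has degree $\pm1$.

The covering $\widehat P\to P$ has a transfer $K_n(P)\to K_n(\widehat P,\widehat P\setminus\Theta)$. In terms of geometric cycles, it pulls a cycle back to the covering and discards the part that lies outside a neighborhood of $\Theta$. It is induced by a stable map, and it is compatible with passing to a subcomplex of $P$ and with shrinking $\Theta$; compare \cite{NSZ}. Define $T_q$ to be the composition
\[
K_n(P)\to K_n(\widehat P,\widehat P\setminus\Theta)\xrightarrow{\ \partial\ }K_{n-1}(\widehat P\setminus\Theta)\xrightarrow{\lambda^q\cap}K_{n-1}(\widehat P\setminus\Theta)\to K_{n-1}(B\pi).
\]
Then $T_q$ vanishes on the image of $a$, since that image is zero.

By the compatibility just noted, we may also compute this value with $(M,X,\lambda')$ in place of $(P,\Theta,\lambda)$. For these data the transfer is induced by the collapse $M\to X_+\wedge S^3$. In bordism the collapse is given by transverse inverse images, and $s$ commutes with it. So the boundary of the transfer of $a$ is the image of $\pm b\times[S^2]$, where $[S^2]$ generates the reduced $K$-homology of the sphere. Since $\langle H^q,[S^2]\rangle=\pm q$, the value of $T_q$ is $\pm q\,\varphi_*(\kappa^q\cap b)$.
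\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
(a) Expand $(1-\kappa)^i$ by the binomial theorem. By Lemma~\ref{lem-twisted}, all terms but the first are annihilated by $\lcm(1,\dots,i)$, so that
\begin{equation}\label{eq-lcm}
\lcm(1,\dots,i)\,\varphi_*b=\lcm(1,\dots,i)\,\varphi_*\bigl((1-\kappa)^i\cap b\bigr).
\end{equation}
The map $Y\to X$ has degree one, and $\Omega_1=\Omega_2=\Omega_3=0$. By the Atiyah--Hirzebruch spectral sequence, $[Y,h]-[X,\mathrm{id}]$ comes from the $(d-4)$-skeleton of $X$, and therefore so does $b$. In particular $b=0$ if $d\le3$, and we may assume that $d\ge4$.

The class $1-\kappa$ vanishes on the $1$-skeleton, so capping with it lowers the skeletal filtration by two. Taking $i$ large in \eqref{eq-lcm} shows that $\varphi_*b$ is torsion. Taking $i=\lfloor(d-3)/2\rfloor$ shows that $c_d\,\varphi_*b$ comes from the skeleton of dimension $d-4-2i\le0$. The homology of a point is a torsion-free summand of $K_*(B\pi)$. Hence $c_d\,\varphi_*b=0$, and (a) follows by applying assembly.

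(b) If $\pi_2(X)=0$, then $\varphi^*$ is injective on $H^3$ and bijective on $H^2$. The class $\varphi^*\bar u$ is the Euler class of the normal bundle, which is zero. So $\bar u=0$ and $X$ is null-homologous. Moreover $\kappa=\varphi^*\kappa_0$ for a line bundle $\kappa_0$ on $B\pi$. The case $q=1$ of Lemma~\ref{lem-twisted} now gives $\kappa_0\cap\varphi_*b=0$, and hence $\varphi_*b=0$.
\end{proof}

\section{Construction of Homotopy Equivalences}\label{sec-construction}

Ordinary surgery below the middle dimension would improve the connectivity of $M$, but it would lose control of $X$. We therefore do surgery on $X$ and on its complement separately.

\begin{definition}
A \emph{model of codimension $k$} is a space
\[
Z=C\cup_g(F\times D^k),
\]
where $C$ and $F$ are connected CW complexes with finite skeleta and $g\colon F\times S^{k-1}\to C$ is a map.
\end{definition}

Let $W$ be a connected CW complex with finite skeleta, and let $\eta$ be an oriented stable vector bundle on $W$. An \emph{$\eta$-manifold over $Z$} is a manifold with a map to $Z\times W$ and an isomorphism of its stable normal bundle with the pullback of $\eta$. By transversality, a closed $\eta$-manifold $Q$ over $Z$ decomposes, after a homotopy, as
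\[
Q=Q_0\cup(X_0\times D^k).
\]
Here $Q_0$ is an $\eta$-manifold over $C$, and $X_0$ is a closed $\eta$-manifold over $F$. We call $X_0$ the \emph{core} of $Q$.

\begin{lemma}\label{lem-surgery}
Let $r\ge k\ge3$. Assume that $\pi_1(F)\to\pi_1(Z)$ is injective and that $\pi_j(Z)=\pi_j(W)=0$ for $2\le j\le r$. Put $\Gamma=\pi_1(Z)\times\pi_1(W)$, and let $\xi\colon W\to G/O$ be a map. Let $Q$ be a closed $\eta$-manifold over $Z$, of dimension $d+k\ge2r+2$, such that $\sigma(Q,\xi)=0$ in $L_{d+k}(\Z\Gamma)$. Let $X$ be an $\eta$-manifold over $F$ that is bordant to the core $X_0$ and whose map to $F\times W$ is $(r+1)$-connected. Such an $X$ always exists if $d\ge2r+2$.

Then there is an admissible pair $(M,X)$ with $\pi_1(M)=\Gamma$ and with $\widetilde M$ $r$-connected. There is also a homotopy equivalence $h\colon N\to M$ whose restriction over $X$ has normal invariant $\xi|_X$. In particular
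\[
\delta(h,X)=\delta(X_0,\xi)\in K_d\bigl(C^*_r(\pi_1(F)\times\pi_1(W))\bigr).
\]
The Poincar\'e dual of $X$ in $M$ is pulled back from $H^k(Z;\Z)$.
\end{lemma}

\begin{proof}
The existence of $X$ when $d\ge2r+2$ is surgery below the middle dimension \cite[Proposition 4]{Kre}. Let $V$ be a bordism from $X_0$ to $X$. Attach $V\times D^k$ to $Q\times[0,1]$ along $X_0\times D^k\times\{1\}$. The result is a bordism of $\eta$-manifolds over $Z$ from $Q$ to
\[
Q_1\cup(X\times D^k),\qquad Q_1=Q_0\cup(V\times S^{k-1}),
\]
where $V\times S^{k-1}$ is mapped to $C$ by means of $g$. By the same result on surgery, we can change $Q_1$ in its interior so that $Q_1\to C\times W$ becomes $(r+1)$-connected. Let $M$ be the closed manifold obtained in this way.

The map $M\to Z\times W$ is a map of homotopy pushouts, induced by
\[
Q_1\to C\times W,\qquad X\times S^{k-1}\to F\times S^{k-1}\times W,\qquad X\to F\times W.
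\]
All three maps are $(r+1)$-connected, and hence so is $M\to Z\times W$ \cite[Theorem 6.7.9]{tD}. So $\pi_1(M)=\Gamma$ and $\pi_j(M)=0$ for $2\le j\le r$. Since $\pi_1(X)=\pi_1(F)\times\pi_1(W)$, the pair is admissible.

The manifolds $M$ and $Q$ are bordant over $B\Gamma\times G/O$. Thus $\sigma(M,\xi)=0$, and \ref{num-normal} provides $h$. The formula for $\delta(h,X)$ follows from bordism invariance. The last assertion holds because $X$ is the inverse image of $0\in D^k$ under $M\to Z\to D^k/S^{k-1}$.
\end{proof}

The \emph{degree} of a closed $k$-manifold over $Z$ is the degree of its map to $D^k/S^{k-1}$. The next lemma supplies manifolds $Q$ to which Lemma~\ref{lem-surgery} applies.

\begin{lemma}\label{lem-vanish}
Let $q$ be odd. Let $T$ be a closed framed $k$-manifold over $Z$ of degree one, whose class in $H_k(B\pi_1(Z);\LL^s\half)$ is divisible by $q$. Let $W$ be a closed connected manifold with stable normal bundle $\eta$, and let $\xi$ be a normal invariant on $W$ with $q[W,\xi]=0$. Then $Q=T\times W$ satisfies $\sigma(Q,\xi)=0$, and its core is bordant to $\mathrm{pt}\times W$.
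\end{lemma}

\begin{proof}
By \eqref{eq-product}, $[Q,\xi]=[T]\times[W,\xi]$. This class is annihilated by $q$. It also vanishes after inverting $2$, because then $[T]=qt$ for some $t$, and $qt\times[W,\xi]=t\times q[W,\xi]=0$. As $q$ is odd, the class is zero, and so is its assembly. The core of $T$ is a finite set of signed points with total count one, and $F$ is connected.
\end{proof}

\section{Codimension Four and Higher}\label{sec-four}

For Theorem~\ref{thm-four}(a) the manifold $X$ is prescribed, so we need a model in which $F$ is a point.

\begin{lemma}\label{lem-coxeter}
Let $r\ge k\ge4$ and let $q$ be odd. There is a model $Z=C\cup D^k$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The group $\Gamma_0=\pi_1(Z)$ is the commutator subgroup of a finitely generated right-angled Coxeter group, and $\pi_j(Z)=0$ for $2\le j\le r$.
\item There is a closed framed $k$-manifold over $Z$ of degree one whose class in $H_k(B\Gamma_0;\LL^s\half)$ is divisible by $q$.
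\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-divisible} with $a=k-1$, which is at least $3$. After triangulating and subdividing barycentrically, we obtain a finite flag complex $J$ and a subcomplex $S\cong S^{k-1}$. The pair $(J,S)$ is $r$-connected, and the class of $S$ is divisible by $q$ in $\widetilde H_{k-1}(J;\LL^s\half)$. Let $J'$ be the $r$-skeleton of $J$. It contains $S$, and since $(J,S)$ is $r$-connected there is a retraction $\rho\colon J'\to S$.

Let $\mathcal V$ be the vertex set of $J$, and form the cube complex
\[
R_J=\bigcup_{\tau}\,[-1,1]^\tau\times\{\pm1\}^{\mathcal V\setminus\tau},
\]
where $\tau$ runs over the simplices of $J$, including the empty one. Because $J$ is a flag complex, $R_J$ is aspherical. Its fundamental group $\Gamma_0$ is the commutator subgroup of the right-angled Coxeter group with nerve $J$ \cite{Dav}. The complex $R_{J'}$ is the $(r+1)$-skeleton of $R_J$. It therefore has the homotopy groups required in (a).

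The chamber $R_J\cap[0,1]^{\mathcal V}$ is a cone. Its base consists of the points with some coordinate equal to zero, and is a copy of $J$. Collapsing the complement of the open cone gives a map $R_J\to\Sigma J$. By the theorem of Bahri, Bendersky, Cohen and Gitler \cite{BBCG}, this is the component $I=\mathcal V$ of a stable equivalence
\[
R_J\longrightarrow\bigvee_{\emptyset\ne I\subseteq\mathcal V}\Sigma J_I,
\]
where $J_I$ is the full subcomplex on $I$. The other components are the analogous collapses, preceded by coordinate projections. So the equivalence is natural for the inclusion $J'\subseteq J$.

Let $y\in\widetilde\pi^s_k(R_{J'})$ be the class whose component for $I=\mathcal V$ is the suspension of the inclusion $S\to J'$, and whose other components are zero. By naturality, its image in $H_k(R_J;\LL^s\half)$ is divisible by $q$.

It remains to present $R_{J'}$ as a model. Remove the open cone on $J'$. Attach in its place the mapping cylinder of $\rho$, and call the result $C$. Then attach $D^k$ along the end $S$ of the cylinder, and call the result $Z$. The cone and its replacement are both contractible, and there is a map from one to the other that is the identity on $J'$ and is the cone on $\rho$ near the apex. It extends to a homotopy equivalence $R_{J'}\to Z$. Under this equivalence the collapse $Z\to D^k/S$ corresponds to
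\[
R_{J'}\longrightarrow\Sigma J'\xrightarrow{\Sigma\rho}\Sigma S.
\]
So $y$ has degree one, and any framed manifold representing it satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-four}(a)]
Let $q$ be the order of $[f]$, and let $\xi$ be the normal invariant of $f$. Take $Z$ and the framed manifold $T$ from Lemma~\ref{lem-coxeter}, and put $W=X$. By Lemma~\ref{lem-vanish}, the manifold $Q=T\times X$ has vanishing surgery obstruction, and its core is bordant to $X$. Since $F$ is a point, the map $X\to F\times W$ is the identity. Lemma~\ref{lem-surgery} now gives $M$ and $h$. The restriction of $h$ over $X$ has normal invariant $\xi$, so it is normally bordant to $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-four}]
Choose $j$ with $4j\ge2r+2$, and put $d=4j+1$. Apply the theorem to $X=A_q\times S^{4j-2}$ and the normal map of Lemma~\ref{lem-seed}. The universal cover of $X$ is $r$-connected because $4j-2>r$. The signature class of $X$ is zero because $X$ bounds $A_q\times D^{4j-1}$.
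\end{proof}

\section{Examples in Codimension Three}\label{sec-three}

To attain the constant $c_d$ we use a model that carries the universal example of the line bundle $\kappa$ in Lemma~\ref{lem-twisted}. Let
\[
g\colon\CP^\infty\times S^2\longrightarrow\CP^\infty
\]
classify the tensor product of $\mathcal O(1)$ with the line bundle of degree one on $S^2$.

\begin{lemma}\label{lem-formal}
The class of the restriction of $g$ to $\CP^{m-1}\times S^2$ is divisible by $m$ in $\Omega_{2m}(\CP^\infty)$.
\end{lemma}

\begin{proof}
We prove this in complex bordism, with the bounding structure on $S^2$. Write $MU^*(\CP^\infty)=MU^*[[t]]$. Then $MU_*(\CP^\infty)$ is free on classes $\beta_i$ that are dual to the powers $t^i$. Let $\Phi$ be the formal group law, and put $w(t)=\sum_{i\ge0}[\CP^i]\,t^i$. By Mishchenko's theorem $w$ is the derivative of the logarithm of $\Phi$ \cite[Part II]{Ada}. So if $x$ is the generator for $S^2$, with $x^2=0$, then
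\[
g^*t=\Phi(t,x)=t+\frac{x}{w(t)},\qquad g^*t^i=t^i+\frac{i\,t^{i-1}x}{w(t)}.
\]
We have $\langle1,[S^2]\rangle=0$ and $\langle x,[S^2]\rangle=1$. Also $\langle t^i,[\CP^{m-1}]\rangle=[\CP^{m-1-i}]$, so the value of a power series $p(t)$ on $[\CP^{m-1}]$ is the coefficient of $t^{m-1}$ in $p(t)w(t)$. The value of $t^i$ on our class is therefore the coefficient of $t^{m-1}$ in $i\,t^{i-1}$. That is, the class equals $m\beta_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}(a)]
Let $Z=\CP^\infty\cup_g(\CP^\infty\times D^3)$. This space is simply connected, and the Mayer--Vietoris sequence gives $H_2(Z)=H_3(Z)=0$. So $Z$ is $3$-connected.

Write $A=A_m$, and consider the manifold $\CP^{m-1}\times z$ over $\CP^\infty\times A$. The circle $z$ has order $m$ in $\Omega_1(A)$. So by Lemma~\ref{lem-formal}, the product of our manifold with $S^2$, mapped to $\CP^\infty\times A$ by $g\times\mathrm{id}$, is null-bordant. Spin bordism and oriented bordism agree after inverting $2$. Hence for some $i$ there is a closed spin manifold $X_1$ over $\CP^\infty\times A$ with two properties. It is oriented bordant to $2^i$ copies of $\CP^{m-1}\times z$, and $X_1\times S^2$, mapped by $g\times\mathrm{id}$, bounds a spin manifold over $\CP^\infty\times A$.

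Gluing this null-bordism to $X_1\times D^3$ gives a closed spin manifold over $Z\times A$ with core $X_1$. Add a second copy of it with the opposite spin structure and the same map to $A$, but with a constant map to the part $C$ of $Z$. The union $Q_1$ still has core $X_1$, and it is null-bordant over $A$.

Now put
\[
W=A\times S^4\times B\mathrm{Spin},\qquad Q=Q_1\times S^4.
\]
Let $\eta$ be the universal bundle on the last factor of $W$, and let $\xi$ be $\xi_1$ on the middle factor. Then $\pi_2(W)=\pi_3(W)=0$. Moreover $\sigma(Q,\xi)=0$, because $Q$ is null-bordant over $A\times G/O$. The core $X_1\times S^4$ has dimension $2m+3\ge9$. So Lemma~\ref{lem-surgery} applies with $r=3$, and it gives an admissible pair with $\pi=\Gamma=H_m$. The submanifold is null-homologous because $H^3(Z;\Z)=0$. Since $m$ is odd, $\CP^{m-1}$ has signature one, and \eqref{eq-milnor} gives
\[
\delta(h,X)=e_1\sig_\pi(X_1)=\pm2^{i+4}[z].
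\]
This class has order $m$.

This settles the case $d=2m+3$. For larger $d$, multiply $M$, $N$ and $X$ by circles. The hypotheses are preserved. By \ref{num-signature} and the K\"unneth formula, so is the order of $\delta(h,X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}(b)]
Let $W=A_q\times S^6$ and $\xi$ be as in Lemma~\ref{lem-seed}, with $j=2$. Take $P$ from Lemma~\ref{lem-divisible}, with $a=3$, $r=4$ and with $q$ in place of $m$. Then $H^3(P;\Z)=H^3(S^3;\Z)$. By Leary's form of the Kan--Thurston theorem \cite{Lea}, there is a finite, locally CAT(0) cube complex $B$ and a map $B\to P$ that induces an isomorphism in homology, and hence in every generalized homology theory. So we obtain a map $v\colon B\to K(\Z,3)$ and a class $y\in\widetilde\pi_3^s(B)$ such that $\langle v,y\rangle=1$ and $y$ is divisible by $q$ in $H_3(B;\LL^s\half)$.

Let $Z$ be the homotopy pullback of $v$ and the generator $S^3\to K(\Z,3)$. It fibres over $S^3$, and its fibre $F$ is a $\CP^\infty$-bundle over $B$. Cutting $S^3$ into two discs presents $Z$, up to homotopy, as a model with $C=F$. The map $Z\to B$ has $3$-connected fibre. So
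\[
\pi_1(F)=\pi_1(Z)=\pi_1(B),\qquad\pi_2(Z)=\pi_3(Z)=0,
\]
and $y$ lifts to a framed manifold $T$ over $Z$, of degree one.

Apply Lemmas~\ref{lem-vanish} and~\ref{lem-surgery} with $r=3$ and $d=9$. We obtain an admissible pair with $\pi=\Gamma=\pi_1(B)\times H_q$, for which $\delta(h,X)$ is the image of $\delta(W,\xi)$ under the inclusion of $H_q$ into $\pi$. Both groups are torsion-free and a-T-menable \cite{NR}, so their assembly maps are isomorphisms \cite{HK}. Since $A_q$ is a retract of $B\times A_q$, the inclusion is injective on $K$-theory. Hence $\delta(h,X)$ has order $m$.
\end{proof}

We end with a consequence for the transfer maps of \cite{KS,Kub}. In each of our examples $M$ and $N$ have the same signature class in $K_*(C^*_{\max}(\Gamma))$, while the classes of $X$ and $Y$ differ by an element of odd order. When that order is greater than one, no homomorphism
\[
K_*(C^*_{\max}(\Gamma))\longrightarrow K_{*-k}(C^*_r(\pi))
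\]
can send both ambient classes to a fixed power of $2$ times the classes of their submanifolds. So the $C^*$-algebraic transfer does not extend to admissible pairs of any codimension $k\ge3$, even for groups that satisfy the Baum--Connes conjecture.

\end{document}
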